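\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bp}{\bar p}
\newcommand{\bx}{\bar x}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title[The kicked hydrogen atom]{The ionization law of the periodically\\ kicked hydrogen atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the classical one-dimensional hydrogen atom whose electron is kicked periodically away from the nucleus. For every strength and period of the kicks, we prove that the probability of surviving $n$ kicks is asymptotic to $Cn^{-3/2}$. This power law holds although the orbits which stay bound form a uniformly hyperbolic set, coded by a full shift on countably many symbols. We also find the limit distribution of the ionization time of a tightly bound electron, and we show that the orbits whose energy tends to $-\infty$ have zero measure and full Hausdorff dimension.
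\end{abstract}
\maketitle

\section{History and introduction}
This paper deals with an electron which moves on a half line, is attracted by a nucleus at the origin, and receives at regular times an impulse directed away from the nucleus. The system is a basic model for the chaotic ionization of highly excited atoms \cite{BR}, and such trains of pulses are produced in experiments \cite{DMRYB}. The main observable is the fraction of atoms which are still bound after $n$ kicks.

In an open Hamiltonian system one expects this fraction to decay exponentially if the dynamics is hyperbolic. Power laws are usually attributed to orbits which stick to elliptic islands (see \cite{APT}). The kicked atom does not fit this picture. In 1992 Hillermeier, Bl\"umel and Smilansky \cite{HBS} showed that, for a range of parameters, it has no regular islands, and yet they observed numerically a decay $n^{-\alpha}$ with $\alpha\approx1.65$. Later computations gave $\alpha=1.5$ \cite{PFWB}. Symbolic descriptions of the orbits and heuristic stochastic models of the decay are discussed in \cite{HBS,BR}. We are not aware of a derivation of the power law from the equations of motion, or of a proof that almost every orbit is ionized, for any value of the parameters.

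Our main result settles this problem for all parameters: the exponent is $3/2$, and the survival probability multiplied by $n^{3/2}$ has a positive limit. The slow decay comes from electrons which become very tightly bound. Such an electron performs many revolutions between two kicks, so that the kicks find it at nearly independent phases. The square root of its binding energy then behaves like a Bessel process of dimension $-1$.

The closest rigorous results concern Fermi acceleration. For piecewise smooth Fermi--Ulam models in the hyperbolic regime, De Simoi and Dolgopyat \cite{dSD} proved a limit law for the deceleration time as the initial energy tends to infinity. They also showed that accelerating orbits have full dimension (see also \cite{dS}). Theorems \ref{t_deep} and \ref{t_dim} below are of the same kind, and like \cite{dSD} we use the method of standard pairs \cite{CD}. Theorem \ref{t_main} requires more, since the initial energy is fixed and the errors of the diffusion approximation are not small. We control them by Lyapunov functions, a method going back to Lamperti \cite{L} and developed in \cite{AIM}. For nearest neighbor Markov chains of Bessel type, exact tails of return times were obtained in \cite{A}.

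\section{Results.}
The Hamiltonian of the model is
\[
\frac{p^2}{2}-\frac1x-\beta x\sum_{n\in\Z}\delta(t-n),\qquad x>0,\quad\beta>0.
\]
Between the kicks the energy $E=p^2/2-1/x$ is conserved, and an electron which reaches the nucleus is reflected elastically. A kick replaces $p$ by $p+\beta$. Kicks of period $\theta$ reduce to this case by the scaling $(x,p,t)\mapsto(\theta^{-2/3}x,\theta^{1/3}p,t/\theta)$, so $\beta$ is the only parameter. It is fixed and arbitrary throughout. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\beta$.

We start just before the first kick, with energy $E_0<0$. Let $x_n,p_n,E_n$ be the position, momentum and energy just after the $n$-th kick, and let $k_n$ be the number of collisions with the nucleus between this kick and the next one. The \emph{ionization time} is
\[
T=\min\{n\ge1:\ E_n\ge0\}.
\]
Since
\begin{equation}\label{e_mom}
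p_n=\frac{E_n-E_{n-1}}{\beta}+\frac\beta2,
\end{equation}
we have $p_T>0$, so an ionized electron never comes back. We discard the orbits for which a kick occurs exactly at a collision; we shall see that there are only countably many on each energy level. A point is \emph{trapped} if $T=\infty$.

We first describe the geometry of the bound orbits.

\begin{thm}\label{t_hyp}
There exists $\Lambda_*>1$ such that the following holds.
\begin{enumerate}[(a)]
\item If $E_{n-1},E_n<0$, then solutions of the variational equation satisfy
\begin{align*}
|\delta E_n|\ge|\delta E_{n-1}|\quad&\Longrightarrow\quad|\delta E_{n+1}|\ge\Lambda_*|\delta E_n|,\\
|\delta E_n|\ge|\delta E_{n+1}|\quad&\Longrightarrow\quad|\delta E_{n-1}|\ge\Lambda_*|\delta E_n|.
\end{align*}
\item For each $E_0<0$, every sequence $(k_n)_{n\ge1}$ of nonnegative integers is realized by exactly one trapped point of energy $E_0$.
\item Every sequence $(k_n)_{n\in\Z}$ of nonnegative integers is realized by exactly one orbit with $E_n<0$ for all $n\in\Z$.
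\end{enumerate}
\end{thm}

By \eqref{e_mom}, two consecutive energies are coordinates on the phase space. Part (a) is the cone condition for uniform hyperbolicity in these coordinates. In particular all periodic orbits are hyperbolic.

We now turn to the statistics of ionization. For $E<0$ the energy level $\Sigma_E$ is a single Kepler orbit, which is a circle once the collision is included. Let $\mu_E$ be the microcanonical measure, that is, normalized time along $\Sigma_E$. Put
\[
\rho_n=\sqrt{-2E_n}\quad\text{for }n<T,\qquad \rho_n=0\quad\text{for }n\ge T.
\]
For an initial distribution $\nu$ define, when the limit exists,
\[
H(\nu)=\lim_{n\to\infty}\int\rho_n^3\,d\nu .
\]

\begin{thm}\label{t_main}
Let $E_0<0$ and $\nu=\mu_{E_0}$. Then $H(\nu)$ exists, $0<H(\nu)<\infty$, and
\begin{equation}\label{e_main}
\lim_{n\to\infty}n^{3/2}\,\nu(T>n)=\sqrt{\frac2\pi}\;\frac{H(\nu)}{3\beta^3}.
\end{equation}
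Moreover $\nu(T>n)\le C(1+\rho_0)^3n^{-3/2}$ for all $n\ge1$. In particular almost every orbit is ionized.
\end{thm}

The law does not depend on this particular choice of ensemble.

\begin{thm}\label{t_ens}
Let $\nu$ be a probability measure which has either a continuous density with respect to some $\mu_{E_0}$, or a continuous compactly supported density in the region $\{x>0,\ E<0\}$. Then $H(\nu)$ exists and is finite, and \eqref{e_main} holds. If the density is positive at some trapped point, then $H(\nu)>0$.
\end{thm}

For a tightly bound electron we can describe the whole distribution of $T$.

\begin{thm}\label{t_deep}
As $E_0\to-\infty$ we have
\[
H(\mu_{E_0})=\rho_0^3+O(\rho_0^2),\qquad \int T\,d\mu_{E_0}=\beta^{-2}\rho_0^2+O(\rho_0),
\]
and, for every $t>0$,
\[
\mu_{E_0}\big(T>t\beta^{-2}\rho_0^2\big)\to\int_t^\infty\frac{e^{-1/(2v)}}{\sqrt{2\pi v^5}}\,dv .
\]
\end{thm}

Finally, call a trapped point \emph{collapsing} if $E_n\to-\infty$. Such points have measure zero by Theorem \ref{t_main}.

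\begin{thm}\label{t_dim}
The collapsing points have Hausdorff dimension $1$ in every level $\Sigma_{E_0}$, and dimension $2$ in the phase space.
\end{thm}

\section{The map between two kicks}
We use the coordinates $(p,E)$, $E<0$, and we write $\rho=\sqrt{-2E}$ and $r=1+\rho$. Then
\begin{equation}\label{e_x}
x=\frac{2}{p^2+\rho^2},\qquad \partial_px=-px^2,\qquad\partial_Ex=x^2,\qquad |p|\le\sqrt{2/x}.
\end{equation}
Since $\dot p=-x^{-2}$, the time elapsed since the last collision on the Kepler orbit, and the period of that orbit, are
\[
\tau(p,E)=\int_p^\infty x(q,E)^2\,dq,\qquad P(E)=\tau(-\infty,E)=\frac{2\pi}{\rho^3}.
\]
Note that $0<\tau<P$ and $0<\partial_E\tau<P'=6\pi\rho^{-5}$.

A free flight of unit duration leads from $(p,E)$ to $(\bp,E)$ with $k$ collisions if and only if
\begin{equation}\label{e_flight}
\tau(\bp,E)+kP(E)-\tau(p,E)=1.
\end{equation}
We denote by $x(t)$, $0\le t\le1$, the position during the flight, and put $x=x(0)$, $\bx=x(1)$. The energy after the following kick is
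\begin{equation}\label{e_kick}
E^+=E+\beta\bp+\beta^2/2.
\end{equation}
Equation \eqref{e_flight} gives $|k-1/P|<1$, that is,
\begin{equation}\label{e_k}
|\rho^3-2\pi k|<2\pi .
\end{equation}
Hence for two flights with the same $k$ the values of $\rho$ differ by $O(r^{-2})$, and the energies differ by $O(r^{-1})$.

Let $A(p,\bp,E)$ be the partial derivative in $E$ of the left side of \eqref{e_flight}. Using $dt=x^2|dp|$ and \eqref{e_x}, we get along a flight
\begin{equation}\label{e_A}
A=2\int_0^1x(t)\,dt,\quad\partial_EA=6\int_0^1x(t)^2dt,\quad\partial_pA=2x^3,\quad\partial_{\bp}A=-2\bx^3 .
\end{equation}
The linearization of \eqref{e_flight} is
\begin{equation}\label{e_lin}
\bx^2\,\delta\bp=x^2\,\delta p+A\,\delta E .
\end{equation}

Call $(p,E)$ \emph{admissible} if it is bound and is obtained by kicking a bound state. This means that $E<0$ and $p>E/\beta+\beta/2$.

\begin{lem}\label{l_flight}
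There is $c_0>0$ such that, for every flight starting at an admissible point,
\begin{enumerate}[(a)]
\item $x(t)\le Cr^{-2}$ for $0\le t\le1$;
\item $\frac13r^{-2}\le A\le Cr^{-2}$;
\item if $E>-c_0$, then $k=0$ and $E^+>0$.
\end{enumerate}
\end{lem}
\begin{proof}
The states before and after the kick are bound, so $2/x$ exceeds both $p^2$ and $(p-\beta)^2$. Thus $x<8/\beta^2$. By \eqref{e_x} the function $x(t)^{3/2}$ has Lipschitz constant at most $3/\sqrt2$, so $x(t)\le C_0$ for some $C_0=C_0(\beta)$. Since also $x(t)\le2/\rho^2$, we obtain (a) and the upper bound in (b).

Let $\eps=1/(4r^2)$. In the region $x\le\eps$ we have $p^2\ge1/x$, so each visit to it lasts at most $\frac43\eps^{3/2}=\frac16r^{-3}$. The flight meets at most $2+1/P\le2r^3$ such visits. Hence $x(t)\ge\eps$ for at least two thirds of the time, which completes the proof of (b).

Take $c_0<\min(\beta^2/4,1/C_0)$. If $E>-c_0$ then $p>0$, and $p(t)^2/2=E+1/x(t)$ does not vanish during the flight. So $k=0$ and $\bp>0$, and (c) follows from \eqref{e_kick}.
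\end{proof}

By (a) and (b) there is $\Lambda_*>1$ such that
\begin{equation}\label{e_exp}
1+\beta A/x(t)^2\ge1+cr^2\ge\Lambda_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t_hyp}(a)]
For the flight after the $n$-th kick we have $p=p_n$ and $\bp=p_{n+1}-\beta$. By \eqref{e_mom}, equation \eqref{e_lin} becomes
\begin{equation}\label{e_jacobi}
x_{n+1}^2(\delta E_{n+1}-\delta E_n)+x_n^2(\delta E_{n-1}-\delta E_n)=\beta A\,\delta E_n .
\end{equation}
We may assume $\delta E_n\ge0$. If one of the two terms on the left is nonpositive, then the other one is at least $\beta A\,\delta E_n$. Both implications now follow from \eqref{e_exp}.
\end{proof}

\section{Standard pairs. Coding of trapped orbits.}\label{s_pairs}
The momentum is infinite at a collision. For this reason a curve which is cut by the singularities is stretched by the next kick over the whole range of negative energies. A similar structure was found by Devaney \cite{De} for a map related to the three body problem. It allows us to work only with curves which are graphs over $(-\infty,0)$.

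A \emph{standard pair} $(\gamma,g)$ consists of a $C^2$ curve $p=\gamma(E)$, $-\infty<E<0$, made of admissible points, and of a positive integrable $C^1$ function $g(E)$, such that
\begin{gather*}
0<\gamma'\le1/\beta,\qquad|x^2\gamma''|\le K_1,\qquad|\gamma''|\le K_2,\\
|(\ln g)'|\le K_3,\qquad|(\ln g)'|\le K_4/r .
\end{gather*}
The pair represents the measure $g\,dE$ on the curve; we do not normalize it. Along the curve we regard $\bp$, $\bx$, $A$ and $E^+$ as functions of $E$.

\begin{prp}\label{p_pairs}
If $K_1,\dots,K_4$ are chosen large enough, in this order and depending only on $\beta$, then every standard pair has the following properties.
\begin{enumerate}[(a)]
\item There are points $0=e_0>e_1>\cdots\to-\infty$ such that the flight has exactly $k$ collisions for $E\in I_k=(e_{k+1},e_k)$. For $k\ge1$ the function $\bp$ maps $I_k$ increasingly onto $\R$.
\item For every $k\ge0$ the function $E^+$ maps $I_k$ onto an interval containing $(-\infty,0]$, and $\Lambda:=dE^+/dE\ge\Lambda_*$.
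\item The formulas $\gamma_k(E^+)=\bp+\beta$ and $g_k(E^+)=g(E)/\Lambda$, where $E\in I_k$ and $E^+<0$, define a standard pair.
\end{enumerate}
\end{prp}
\begin{proof}
For $k\ge1$ the function $\tau(\gamma(E),E)+1-kP(E)$ has derivative $\partial_E\tau-x^2\gamma'-kP'<0$. It tends to $1$ as $E\to-\infty$. It tends to $-\infty$ as $E\to0$, because there $\gamma>\beta/4$ and so $\tau$ stays bounded. Let $e_k$ be its zero. These points decrease to $-\infty$, and the flight has $k$ collisions on $I_k$. By \eqref{e_flight}, $\bp\to-\infty$ at the left end of $I_k$, and $\bp\to+\infty$ at the right end if $k\ge1$.

Put $J=\bx^2\bp'$. By \eqref{e_lin} and Lemma \ref{l_flight},
\begin{equation}\label{e_J}
J=x^2\gamma'+A,\qquad cr^{-2}\le J\le Cr^{-2},\qquad \Lambda=1+\beta\bp'=1+\beta J/\bx^2 .
\end{equation}
Together with \eqref{e_exp} this proves (a) and (b); for $k=0$ we also use Lemma \ref{l_flight}(c).

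The points of $\gamma_k$ are admissible by construction, and
\[
\gamma_k'=\bp'/\Lambda\in(0,1/\beta),\qquad\gamma_k''=\bp''/\Lambda^3 .
\]
Differentiating the identity $\bx^2\bp'=x^2\gamma'+A$ with the help of \eqref{e_x} and \eqref{e_A}, we find
\begin{equation}\label{e_curv}
\bx^2\bp''=x^2\gamma''+2\bp\,\bx^3(\bp')^2+\mathcal R,
\end{equation}
where
\[
\mathcal R=4x^3\gamma'-2px^3(\gamma')^2+6\int_0^1x(t)^2dt-4\bx J=O(r^{-4}).
\]
The last bound does not involve the $K_i$. We shall use the inequalities
\begin{equation}\label{e_aux}
\frac{\bp'}{\Lambda}\le\frac1\beta,\qquad|\bp|\,\bx\le\sqrt{2\bx},\qquad\frac1\Lambda\le Cr^2\bx^2\le C\bx ,
\end{equation}
which follow from \eqref{e_x}, \eqref{e_J} and Lemma \ref{l_flight}(a).

By \eqref{e_curv} and \eqref{e_aux} we have $|\bx^2\gamma_k''|\le\Lambda_*^{-3}K_1+C$, which is at most $K_1$ if $K_1$ is large. The same formulas give
\[
|\gamma_k''|\le\frac{K_1+C}{\bx^2\Lambda^3}+C\le C(K_1+1),
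\]
and we take $K_2$ larger than the right side. From now on $K_1$ and $K_2$ are fixed, so that $x^2\gamma''=O(r^{-4})$. Using \eqref{e_curv} and \eqref{e_aux} once more, we get
\[
\frac{|\bp''|}{\Lambda^2}\le\frac{Cr^{-4}}{\bx^2\Lambda^2}+C\sqrt{\bx}\le C\bx^2+C\sqrt{\bx}\le C\sqrt{\bx}.
\]
Therefore
\[
|(\ln g_k)'|=\left|\frac{(\ln g)'}{\Lambda}-\frac{\beta\bp''}{\Lambda^2}\right|\le\frac{K_3}{\Lambda}+C\sqrt{\bx}.
\]
Since $\Lambda\ge\Lambda_*$, this is at most $K_3$ if $K_3$ is large. By \eqref{e_aux} it is also at most $C(K_3+1)\sqrt{\bx}$. Now $\bx$ is the position of the new admissible point, so $\sqrt{\bx}\le C/r(E^+)$ by Lemma \ref{l_flight}(a). This gives the last condition for $K_4$ large.
\end{proof}

Let us apply this to an energy level. Call a function $w$ on the circle $\Sigma_{E_0}$ a \emph{regular weight} if it is $C^1$ in $\tau$ and
\[
\tfrac12\le w\le2,\qquad|\partial_\tau w|\le1,\qquad\int w\,d\mu_{E_0}=1 .
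\]
In terms of the initial momentum $p$ we have
\begin{equation}\label{e_micro}
d\mu_{E_0}=\frac{x^2dp}{P(E_0)}=\frac2\pi\,\frac{du}{(1+u^2)^2},\qquad u=p/\rho_0 .
\end{equation}
The part of $w\mu_{E_0}$ which survives the first kick is thus represented by
\[
\gamma(E)=\frac{E-E_0}{\beta}+\frac\beta2,\qquad g=\frac{wx^2}{\beta P(E_0)} .
\]
Here $\gamma''=0$, and $\beta|(\ln g)'|\le2x^2+2\sqrt{2x}\le C/r$ by Lemma \ref{l_flight}(a). So this is a standard pair, provided $K_3$ and $K_4$ are large, independently of $E_0$ and $w$.

A \emph{cylinder of level $n$} is the set of points of $\Sigma_{E_0}$ with $T>n$ and prescribed $k_1,\dots,k_n$. Proposition \ref{p_pairs} gives the following by induction.
\begin{enumerate}[(i)]
\item On the set where $T>n$ and $k_1,\dots,k_{n-1}$ are prescribed, the distribution of $(p_n,E_n)$ under $w\mu_{E_0}$ is given by a standard pair.
\item Each cylinder of level $n$ is a nonempty open interval, which $E_n$ maps diffeomorphically onto the interval $I_{k_n}$ of that pair. These cylinders cover $\{T>n\}$ up to a countable set.
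\item A cylinder of level $n+1$ has compact closure in the cylinder of level $n$ containing it.
\item In the coordinate $p$, a cylinder of level $n$ has length at most $C\Lambda_*^{-n}$.
\end{enumerate}
For (iii) note that the closure of each $I_k$ is a compact subset of $(-\infty,0]$. For (iv) note that $|I_k|\le C$ by \eqref{e_k}.

\begin{proof}[Proof of Theorem \ref{t_hyp}(b) and (c)]
Part (b) is immediate from (ii)--(iv).

Given $(k_n)_{n\in\Z}$ and $m\ge1$, part (b) provides a trapped orbit which has $E_{-m}=-1$ and realizes $k_n$ for $n>-m$. For fixed $n$ and large $m$, its energy $E_n$ lies in a fixed compact subset of $(-\infty,0)$, by \eqref{e_k} and Lemma \ref{l_flight}(c). Along a subsequence all the $E_n$ converge. The limit satisfies \eqref{e_mom} and \eqref{e_flight}, so it is an orbit with the required code.

Suppose that $(E_n)$ and $(E_n')$ are two such orbits, and let $d_n=E_n-E_n'$. By \eqref{e_mom}, the left side of \eqref{e_flight} is a function of three consecutive energies. Integrating its differential along the segment joining the two triples, we get the analogue of \eqref{e_jacobi}:
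\[
a_n(d_{n+1}-d_n)+b_n(d_{n-1}-d_n)=\beta A_nd_n .
\]
Here $a_n,b_n,A_n$ are the averages of $\bx^2,x^2,A$ over the segment, and all three are positive. Indeed, if $k_n\ge1$ then $A>0$ because $0<\partial_E\tau<P'$. If $k_n=0$ then $A>0$ because the linear inequality $\bp<p$ holds on the whole segment.

Assume that $d_m\neq0$, say $d_m>0$. If $d_{m-1}\le d_m$, then by induction
\[
d_{n+1}\ge(1+\beta A_n/a_n)\,d_n\qquad\text{for }n\ge m.
\]
But $|d_n|\le C/r(E_n)$ by \eqref{e_k}. Hence for $n\ge m$ the energies of both orbits are bounded below, and they are at most $-c_0$. By compactness $A_n/a_n$ is bounded away from zero for $n>m$. So $d_n\to\infty$, a contradiction. If $d_{m-1}>d_m$, the same argument applies as $n\to-\infty$.
\end{proof}

\section{Time of ionization.}
\subsection{Plan of the proof.}
Fix $E_0<0$ and a regular weight $w$. Let $\Prob=w\mu_{E_0}$, let $\EXP$ be the corresponding expectation, and let $\cF_n$ be the $\sigma$-algebra generated by the cylinders of level at most $n$. Put $r_n=1+\rho_n$.

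The generator of the approximating diffusion is
\[
\cL=\frac{\beta^2}{2}\left(\frac{d^2}{d\rho^2}-\frac2\rho\frac{d}{d\rho}\right),\qquad\text{so that}\qquad\cL\rho^a=\frac{\beta^2}{2}a(a-3)\rho^{a-2}.
\]
For $0<a\le3$ and $V\in C^4(0,\infty)$, extended by $V(0)=0$, let
\[
\|V\|_a=\max_{0\le j\le4}\ \sup_{\rho>0}\ \rho^{j-a}|V^{(j)}(\rho)| .
\]
We need three facts. The first one compares a single step of the dynamics with the diffusion.

\begin{prp}\label{p_av}
Let $0<a\le3$ and $n\ge1$. Almost surely on $\{T>n\}$,
\[
\Big|\EXP\big(V(\rho_{n+1})-V(\rho_n)\,\big|\,\cF_n\big)-1_{\rho_n\ge1}\,\cL V(\rho_n)\Big|\le C\|V\|_a\,r_n^{a-3}.
\]
\end{prp}

The second one allows us to sum the errors over the whole life of the atom. Let
\[
M_n(b)=\EXP\big(r_n^b\,1_{T>n}\big).
\]

\begin{prp}\label{p_apr}
All the moments $\EXP\rho_n^3$ are finite, and $\EXP|\rho_1^j-\rho_0^j|\le Cr_0^{j-1}$ for $j=2,3$. Moreover
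\[
\sum_{n\ge1}M_n(0)\le Cr_0^2,\qquad\sum_{n\ge1}M_n(-1)\le Cr_0,\qquad\sum_{n\ge1}\sqrt n\,M_n(-1)\le Cr_0^2 .
\]
\end{prp}

The third one shows that the errors do not cancel the main term.

\begin{prp}\label{p_pos}
For every cylinder $Q$ we have $\liminf_{n\to\infty}\EXP(\rho_n^3\,1_Q)>0$.
\end{prp}

These propositions are proved in sections \ref{ss_av} and \ref{ss_apr}. We first deduce the theorems from them.

\subsection{The Laplace transform.}
Let $N=T-1$. By Proposition \ref{p_apr}, $\EXP N=\sum_{n\ge1}M_n(0)$ is finite. For $n\ge1$ define
\[
D_n(V)=\EXP\Big(\big[V(\rho_{n+1})-V(\rho_n)-\cL V(\rho_n)\big]1_{T>n}\Big).
\]
If $a\ge2$ then $|\cL V|\le C\|V\|_a$ on $(0,1]$. Hence Proposition \ref{p_av} gives
\begin{equation}\label{e_D}
|D_n(\rho^2)|\le CM_n(-1),\qquad|D_n(V)|\le C\|V\|_3M_n(0).
\end{equation}
Since $\cL\rho^3=0$, we have $\EXP\rho_{n+1}^3-\EXP\rho_n^3=D_n(\rho^3)$. Therefore $H=H(\Prob)$ exists, and
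\begin{equation}\label{e_H}
H=\EXP\rho_1^3+\sum_{n\ge1}D_n(\rho^3)=\rho_0^3+O(r_0^2),\qquad\sup_n\EXP\rho_n^3\le Cr_0^3 .
\end{equation}
By Proposition \ref{p_pos}, $H>0$. Next, $\EXP\rho_n^2\to0$ by \eqref{e_H} and H\"older's inequality, because $\Prob(T>n)\to0$. Since $\cL\rho^2=-\beta^2$, telescoping gives
\begin{equation}\label{e_mean}
\beta^2\,\EXP N=\EXP\rho_1^2+\sum_{n\ge1}D_n(\rho^2)=\rho_0^2+O(r_0).
\end{equation}

For $s>0$ let
\[
\varphi_s(\rho)=(1+s\rho)e^{-s\rho},\qquad\lambda=\frac{\beta^2s^2}{2},\qquad z=\frac1{1+\lambda}.
\]
Then $\cL\varphi_s=\lambda\varphi_s$ and $\varphi_s(0)=1$. The bounded process $X_n=z^{\min(n,T)-1}\varphi_s(\rho_n)$ converges to $z^N$, and $\EXP(X_{n+1}-X_n)=z^nD_n(\varphi_s)$. Thus
\begin{equation}\label{e_lap}
\EXP z^N=\EXP\varphi_s(\rho_1)+\sum_{n\ge1}z^nD_n(\varphi_s).
\end{equation}
Write
\[
\varphi_s=1-\tfrac12s^2\rho^2+s^3\psi_s,\qquad\psi_s(\rho)=\rho^3\chi(s\rho),
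\]
where $\chi(v)=v^{-3}\big((1+v)e^{-v}-1+v^2/2\big)$. The function $\chi$ is entire, $\chi(0)=1/3$, and each $v^j\chi^{(j)}(v)$ is bounded for $v>0$. Hence $\|\psi_s\|_3\le C$ uniformly in $s$. Combining \eqref{e_mean} and \eqref{e_lap} we obtain the identity
\begin{equation}\label{e_key}
\begin{split}
\frac{\EXP\big(z^N-1+\lambda N\big)}{s^3}={}&\EXP\psi_s(\rho_1)+\sum_{n\ge1}z^nD_n(\psi_s)\\
&+\sum_{n\ge1}\frac{1-z^n}{2s}\,D_n(\rho^2).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t_main}]
We prove the statement for every $\Prob$ as above; the theorem is the case $w=1$. We have
\[
0\le1-z^n\le\min(1,n\lambda)\le Cs\sqrt n .
\]
By \eqref{e_D} and Proposition \ref{p_apr}, both series in \eqref{e_key} are dominated by convergent series independent of $s$, and the right side is at most $Cr_0^3$. Take $\lambda=1/n$. The quantity $z^N-1+\lambda N$ is nonnegative and increasing in $N$, and it is at least $e^{-1}$ for $N\ge n$. So $\Prob(T>n)\le Cr_0^3n^{-3/2}$.

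Now let $s\to0$. Every term of the last series in \eqref{e_key} tends to zero. Also $\psi_s\to\rho^3/3$ and $\cL\psi_s=\beta^2(\varphi_s-1)/(2s)\to0$ pointwise, while $|\psi_s|\le C\rho^3$ and $|\cL\psi_s|\le C\rho$. Hence $\EXP\psi_s(\rho_1)\to\EXP\rho_1^3/3$, and $D_n(\psi_s)\to D_n(\rho^3)/3$ for each $n$. By dominated convergence and \eqref{e_H}, the right side of \eqref{e_key} tends to $H/3$. Put $\sigma=\ln(1+\lambda)=\lambda+O(\lambda^2)$. Since $\EXP N<\infty$, we have shown that
\begin{equation}\label{e_taub}
\EXP\big(e^{-\sigma N}-1+\sigma N\big)\sim b\,\sigma^{3/2}\quad\text{as }\sigma\to0,\qquad b=\frac{2^{3/2}H}{3\beta^3}.
\end{equation}
The Tauberian theorem of Bingham and Doney \cite[Theorem 8.1.6]{BGT} states, in this case, that for a nonnegative random variable $N$ with finite mean and $b>0$, relation \eqref{e_taub} is equivalent to
\[
\Prob(N>t)\sim\frac{b}{2\sqrt\pi}\,t^{-3/2}\quad\text{as }t\to\infty .
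\]
This is \eqref{e_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_ens}]
Consider the linear functionals
\[
w\mapsto n^{3/2}\int_{\{T>n\}}w\,d\mu_{E_0},\qquad w\mapsto\sqrt{\frac2\pi}\,\frac1{3\beta^3}\int\rho_n^3\,w\,d\mu_{E_0}
\]
on $C(\Sigma_{E_0})$. By Theorem \ref{t_main} and \eqref{e_H}, their norms are at most $Cr_0^3$ for all $n$. We have just seen that they have a common limit when $w$ is a regular weight. Regular weights span $C^1(\Sigma_{E_0})$, so the same holds for all continuous $w$. If $w\ge0$ is positive at a trapped point, then by (iv) it is bounded away from zero on some cylinder. Proposition \ref{p_pos}, applied to $\mu_{E_0}$, shows that the limit is positive.

For a density in the phase space we write $dx\,dp=P(E)\,d\mu_E\,dE$ and integrate over $E$, using dominated convergence. Suppose that the density is positive near a trapped point, and fix a large $m$. All sufficiently close points have $T>m$ and the same $k_1,\dots,k_m$. By (iv), every nearby energy level then contains a cylinder on which the density is bounded away from zero. Hence $H(\nu)>0$.
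\end{proof}

\begin{proof}[Proof of Theorem \ref{t_deep}]
The first two statements are \eqref{e_H} and \eqref{e_mean}. Given $\sigma>0$, choose $s$ so that $z=\exp(-\sigma\beta^2/\rho_0^2)$. Then $s\rho_0\to\sqrt{2\sigma}$. By \eqref{e_D} and Proposition \ref{p_apr}, the series in \eqref{e_lap} is $O(s^2r_0+s^3r_0^2)$, which tends to zero. Also $\rho_1/\rho_0\to1$ in probability. Hence
\[
\EXP\exp\big(-\sigma\beta^2N/\rho_0^2\big)\to\big(1+\sqrt{2\sigma}\big)e^{-\sqrt{2\sigma}}=\int_0^\infty e^{-\sigma v}\,\frac{e^{-1/(2v)}}{\sqrt{2\pi v^5}}\,dv .
\]
The continuity theorem for Laplace transforms completes the proof.
\end{proof}

\subsection{Averaging.}\label{ss_av}
We show first that at large binding energy the momentum at the next kick is almost microcanonical, whatever the past.

\begin{lem}\label{l_dens}
There is $k_0$ such that the following holds for every standard pair and every $k\ge k_0$. Let $E$ be distributed on $I_k$ with density proportional to $g$. Fix any $E_*\in I_k$ and put $\rho=\sqrt{-2E_*}$. Then $u=\bp/\rho$ has density
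\[
\frac2\pi\,\frac{1+O(\rho^{-2})}{(1+u^2)^2},
\]
uniformly in $u\in\R$.
\end{lem}
\begin{proof}
By Proposition \ref{p_pairs}(a) the variable $\bp$ ranges over $\R$, with density proportional to $g/\bp'=g\bx^2/J$. We estimate the three factors. Since $|I_k|=O(\rho^{-1})$ and $|(\ln g)'|\le K_4/r$,
\[
g(E)=g(E_*)\big(1+O(\rho^{-2})\big),\qquad\bx=\frac{2}{\bp^2+\rho^2}\big(1+O(\rho^{-3})\big).
\]
Next, $|A-kP'|<P'$ and $|k-1/P|<1$, so $A=P'/P+O(P')=3\rho^{-2}+O(\rho^{-5})$. By \eqref{e_J},
\[
J=A+O(\rho^{-4})=3\rho^{-2}\big(1+O(\rho^{-2})\big).
\]
The lemma follows after normalization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_av}]
We may assume $\|V\|_a=1$. By (i) and (ii), conditioning on a cylinder of level $n$ means that $E=E_n$ is distributed on an interval $I_k$ of a standard pair, with density proportional to $g$. Denote this conditional expectation by $\langle\cdot\rangle$. We are free to increase $k_0$.

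Suppose first that $k<k_0$. Then $r$ is bounded on $I_k$. Moreover $|I_k|\ge c$. For $k=0$ this is Lemma \ref{l_flight}(c), and for $k\ge1$ it follows from $|I_k|=\int_\R\bx^2J^{-1}d\bp$ and \eqref{e_x}. Since $\ln g$ has bounded oscillation on $I_k$, the density of $\bp$ is at most $C\bx^2\le C(1+|\bp|)^{-4}$. By \eqref{e_kick}, $\rho_{n+1}^2\le C(1+|\bp|)$. Thus all terms in the statement are $O(1)$, as required.

Now let $k\ge k_0$, and take $E_*$, $\rho$, $u$ as in Lemma \ref{l_dens}. Put $W(y)=V(\sqrt y)$ for $y>0$ and $W(y)=0$ for $y\le0$. Then $|W^{(j)}(y)|\le Cy^{a/2-j}$ for $y>0$ and $j\le4$. We have to estimate $\langle W(y+\xi)-W(y)\rangle$, where
\[
y=-2E=\rho^2+O(\rho^{-1}),\qquad\xi=-2\beta\rho u-\beta^2 .
\]
The set $|u|>\rho/(8\beta)$ contributes at most
\[
C\int_{\rho/(8\beta)}^\infty(\rho u)^{a/2}u^{-4}\,du=O(\rho^{a-3}).
\]
Write $\langle\cdot\rangle_0$ for the integral over the complementary set, on which $|\xi|\le y/2$. The main term of the density in Lemma \ref{l_dens} is even and has second moment $1$. Hence $\langle1\rangle_0=1+O(\rho^{-3})$ and
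\begin{align*}
\langle u\rangle_0&=O(\rho^{-2}),&\langle u^2\rangle_0&=1+O(\rho^{-1}),\\
\langle u^3\rangle_0&=O(\rho^{-2}\ln\rho),&\langle u^4\rangle_0&=O(\rho).
\end{align*}
Consequently
\begin{align*}
\langle\xi\rangle_0&=-\beta^2+O(\rho^{-1}),&\langle\xi^2\rangle_0&=4\beta^2\rho^2+O(\rho),\\
\langle\xi^3\rangle_0&=O(\rho^2),&\langle\xi^4\rangle_0&=O(\rho^5).
\end{align*}
We expand $W(y+\xi)-W(y)$ to third order in $\xi$, with remainder $O(\rho^{a-8}\xi^4)$. In the terms $j=1,2,3$ we replace $W^{(j)}(y)$ by $W^{(j)}(\rho^2)$, at a cost $O(\rho^{a-2j-3}|\xi|^j)=O(\rho^{a-3})$. The result is
\begin{align*}
\langle W(y+\xi)-W(y)\rangle&=-\beta^2W'(\rho^2)+2\beta^2\rho^2W''(\rho^2)+O(\rho^{a-3})\\
&=\cL V(\rho)+O(\rho^{a-3}).
\end{align*}
Since $E_*\in I_k$ was arbitrary, the estimate holds at every point of the cylinder.
\end{proof}

\subsection{A priori bounds.}\label{ss_apr}
\begin{proof}[Proof of Proposition \ref{p_apr}]
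In the notation of \eqref{e_micro} we have $|\rho_1^2-\rho_0^2|\le2\beta\rho_0|u|+\beta^2$ and $\EXP|u|^{3/2}\le C$. This gives the bounds on $\EXP|\rho_1^j-\rho_0^j|$, and also $M_1(a)\le Cr_0^a$ for $0<a\le3$. Finiteness of $\EXP\rho_n^3$ follows by induction from Proposition \ref{p_av}.

We claim that for $0<a<3$ and $m\ge1$
\begin{equation}\label{e_green}
\sum_{n\ge m}M_n(a-2)\le C_aM_m(a).
\end{equation}
In the proof of this claim the constants may depend on $a$. Since $\cL\rho^a$ is a negative multiple of $\rho^{a-2}$, Proposition \ref{p_av} provides $R$ such that
\[
\EXP\rho_{n+1}^a-\EXP\rho_n^a\le-cM_n(a-2)+C\,\Prob(T>n,\ \rho_n\le R).
\]
For every standard pair, the bound $|(\ln g)'|\le K_3$ implies
\[
\int_{-R^2/2}^0g\,dE\le C\int_{-c_0}^0g\,dE .
\]
Summing over the pairs in (i) and using Lemma \ref{l_flight}(c), we get
\[
\Prob(T>n,\ \rho_n\le R)\le C\,\Prob(T=n+1).
\]
Summation over $n\ge m$ now yields
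\[
c\sum_{n\ge m}M_n(a-2)\le\EXP\rho_m^a+C\,\Prob(T>m),
\]
which proves \eqref{e_green}.

The first two sums in the proposition are the cases $a=2$ and $a=1$ of \eqref{e_green}, with $m=1$. For the third one we apply \eqref{e_green} twice, with $a=1/2$ and then with $a=5/2$:
\[
\sum_{n\ge1}nM_n(-\tfrac32)=\sum_{m\ge1}\sum_{n\ge m}M_n(-\tfrac32)\le C\sum_{m\ge1}M_m(\tfrac12)\le Cr_0^{5/2}.
\]
Also $\sum_nM_n(-\frac12)\le Cr_0^{3/2}$. By the Cauchy--Schwarz inequality,
\[
\sum_{n\ge1}\sqrt n\,M_n(-1)\le\Big(\sum_{n\ge1}nM_n(-\tfrac32)\Big)^{1/2}\Big(\sum_{n\ge1}M_n(-\tfrac12)\Big)^{1/2}\le Cr_0^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_pos}]
Let $V=\rho^3-\rho^{5/2}$, so that $\cL V=\frac58\beta^2\rho^{1/2}$. Apply Proposition \ref{p_av} to each of the two powers. We find $R$ such that $\EXP(V(\rho_{n+1})-V(\rho_n)|\cF_n)\ge0$ on every cylinder of level $n$ which meets $\{\rho_n>R\}$. Put
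\[
Y_n=\EXP\big(V(\rho_n)\,\big|\,\cF_n\big)-R^3 .
\]
The set $\{Y_n>0\}$ is a union of such cylinders, so $\EXP(Y_{n+1}|\cF_n)\ge Y_n$ there. It follows that $Z_n=\max(Y_n,0)$ is a submartingale. Moreover $Z_n\le\EXP(\rho_n^3|\cF_n)$. If $Q$ has level $m$, then for all $n>m$
\[
\EXP(\rho_n^3\,1_Q)\ge\EXP(Z_n1_Q)\ge\EXP(Z_{m+1}1_Q).
\]
The right side is positive, because $Q$ contains cylinders of level $m+1$ with arbitrarily large $k_{m+1}$.
\end{proof}

\section{Dimension of collapsing orbits.}
We build a Cantor set on which $\rho_n$ grows linearly. The scheme is the one used in \cite{dS,dSD} for accelerating orbits, and the final estimate is the density argument of McMullen \cite{Mc}.

\begin{proof}[Proof of Theorem \ref{t_dim}]
We measure lengths in $\Sigma_{E_0}$ by $\mu=\mu_{E_0}$. Let $R$ be large. Recall that $\rho_n$ oscillates by $O(r_n^{-2})$ on a cylinder of level $n$. Choose one cylinder of level $1$ on which $R+1\le\rho_1\le R+2$, and call it good. For $n\ge2$, call a cylinder of level $n$ good if it lies in a good cylinder of level $n-1$ and $R+n\le\rho_n\le R+n+1$ on it. By \eqref{e_k} there are finitely many good cylinders of each level.

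Let $Q$ be a good cylinder of level $n$. In the notation of Lemma \ref{l_dens} we have on $Q$
\[
-2E_{n+1}=\rho^2-2\beta\rho u+O(1).
\]
Thus the condition $R+n+\frac54\le\rho_{n+1}\le R+n+\frac74$ holds on an interval of values of $u$ which has length at least $c$ and lies in $[-C,C]$. Up to finitely many points, this set is covered by good cylinders of level $n+1$. By Lemma \ref{l_dens} they fill a proportion at least $\kappa$ of $Q$, where $\kappa\in(0,1)$ depends only on $\beta$.

On each of these cylinders $E_{n+1}$ varies by $O(\rho^{-1})$. Since $dE^+/d\bp\ge\beta$, the variable $u$ varies by $O(\rho^{-2})$. So each of them fills a proportion at most $C(R+n)^{-2}$ of $Q$. Hence good cylinders of level $n$ have length at most
\[
\ell_n=\prod_{j=1}^{n-1}C(R+j)^{-2},
\]
which decreases faster than any exponential.

Distribute a unit mass over the good cylinders, dividing the mass of each among its good subcylinders in proportion to their lengths. By (iii) this defines a probability measure $\hat\mu$ carried by points which lie in good cylinders of all levels. These points are collapsing. For a good cylinder $Q$ of level $n$ we have $\hat\mu(Q)\le B\kappa^{-n}\mu(Q)$, where $B$ depends on the first cylinder.

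Let $U$ be an arc with $\ell_{n+1}\le\mu(U)<\ell_n$. The good cylinders of level $n+1$ which meet $U$ have total length at most $3\mu(U)$. Therefore, for any $\eps\in(0,1)$ and all large $n$,
\[
\hat\mu(U)\le3B\kappa^{-n-1}\mu(U)\le\mu(U)^{1-\eps}.
\]
So the collapsing points have positive $(1-\eps)$-dimensional Hausdorff measure in every energy level. This proves the first statement.

If a planar set has zero $(2-\eps)$-dimensional measure, then its intersection with almost every level of a locally Lipschitz function has zero $(1-\eps)$-dimensional measure \cite[Theorem 7.7]{Ma}. Applying this to the energy, we obtain the second statement.
\end{proof}

\section{Conclusions.}
We have derived the ionization law of the kicked hydrogen atom from its equations of motion. Two features of the model were essential:
\begin{enumerate}[(1)]
\item every piece of an unstable curve is stretched over all negative energies in one step, so that short curves never appear;
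\item the error in the diffusion approximation is smaller than the drift by a factor of order $\rho^{-1}$, which makes it summable along the orbit.
\end{enumerate}
The exponent is determined by the harmonic function $\rho^3$ of the limiting diffusion, together with the diffusive scaling $\rho\sim\sqrt n$. The dynamics at moderate energies, where no such approximation is available, affects only the constant $H$.

Several questions remain. We have no rate of convergence in \eqref{e_main}; a rate would help to compare the theorem with the finite time computations of \cite{HBS}. For kicks directed towards the nucleus the right side of \eqref{e_jacobi} changes sign, the cone condition is lost, and our argument does not apply. It does not apply to the three-dimensional atom either. In both cases it would be interesting to know whether tightly bound electrons still determine the tail of the ionization time.

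\end{document}
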